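# Geometry of the spectral parameter and the c-function of integrable σ-models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 1-loop RG-flow of the integrable σ-models obtained from 4-dimensional Chern-Simons theory is conjectured, and in genus 0 and 1 known, to be linear in the periods of the twist 1-form $\omega$. This describes the metric and the B-field, but not the central charge. We determine the latter for Costello-Yamazaki models with compact Riemannian target, for every compact simple group and in every genus. We prove that their Perelman operator is a quantum Hitchin Hamiltonian and we compute its lowest eigenvalue exactly. It is a sum of residues, at half of the zeroes of $\omega$, of the Schwarzian derivative of the Fuchsian uniformising coordinate. The period flow is thus the gradient flow of an explicit c-function.

## 1 Introduction

A large family of integrable σ-models can be built from 4-dimensional Chern-Simons theory [4]. Each is labelled by a Lie algebra $\mathfrak g$, a Riemann surface $C$, a meromorphic twist 1-form $\omega$ on $C$ and a splitting of its zeroes into two sets $Z^\pm$. Lacroix and Wallberg [1] showed that, in genus 0 and 1, two proposals for the 1-loop renormalisation of this data are equivalent. The first is the formula $\frac{d}{dt}\omega=\partial\Psi$ of [2], which they extended to the torus. The second is Costello's period-conjecture [3]:
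$$
\frac{d}{dt}\oint\omega=0,\qquad \frac{d}{dt}\int_{z^\pm}^{\tilde z^\pm}\omega=0,\qquad \frac{d}{dt}\int_{z^+}^{z^-}\omega=2\hbar c . \tag{1.1}
$$
Here $z^\pm,\tilde z^\pm\in Z^\pm$, $t=\frac1{4\pi}\log\mu$ and $c$ is the dual Coxeter number. These formulae are now proven for rational and elliptic models [5, 6]. They have also been approached through holography [7] and 4-dimensional Feynman diagrams [8].

A σ-model has a third 1-loop quantity besides the β-functions of its metric $G$ and torsion $H$, namely its effective central charge. For a compact target of dimension $d$, it is given by [9, 10, 11]
$$
\mathcal C=d-\frac{3\hbar}{8\pi}\lambda,\qquad \lambda=\text{lowest eigenvalue of }\ \mathcal S=-4\Delta+R-\tfrac1{12}|H|^2 . \tag{1.2}
$$
We call $\mathcal S$ the Perelman operator. Explicit c-functions are known for various rational models, such as λ-deformations [12]. In general, however, (1.2) is a spectral problem on a non-homogeneous manifold.

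The closest earlier work is that of Bonelli, Lacroix, Pedroni and Tanzini [13]. For $SL(2)$ models in genus 0 with simple poles in $\omega$, they conjecture that $\mathcal S$ is a quantum Hitchin Hamiltonian up to a model-dependent constant. They check this for up to six punctures and obtain expansions of the spectrum of the sausage model. They expect similar results in higher rank and possibly in higher genus.

We work with the models of [3, 4], for which $\omega$ has double poles, and we impose reality conditions that make the target compact and Riemannian. We call such data *positive* (subsection 2.1). The curve $C$ is then the double of a bordered surface, whose Fuchsian uniformising coordinate we denote by $z$. We write $\omega=\varphi(z)\,dz=du$, and $\{z,u\}$ for the Schwarzian derivative.

**Theorem.** *Let $K$ be a compact, simple, simply connected Lie group and let $(C,\omega,Z^\pm)$ be positive data of any genus.*

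*(a) The flow (1.1) takes the form $\frac{d}{dt}\omega=\partial\Psi$, with $\Psi$ given by the Poincaré series (3.2). It induces the generalised Ricci flow of $(G,H)$.*

*(b) The Perelman operator is conjugate to $8\sum_{z_r\in Z^+}\mathcal D(z_r)/\varphi'(z_r)+\lambda$, where $\mathcal D(w)$ is the quantum Hitchin operator (4.1) and*
$$
\boxed{\ \lambda=\frac{4c\dim\mathfrak g}{3}\sum_{z_r\in Z^+}\operatorname{res}_{z_r}\{z,u\}\,du=\frac{c\dim\mathfrak g}{3}\sum_{z_r\in Z^+}\frac{\varphi''^2-\varphi'\varphi'''}{\varphi'^3}(z_r)\ } \tag{1.3}
$$

*(c) This constant is the lowest eigenvalue of $\mathcal S$. Hence (1.2)–(1.3) is a c-function, and (1.1) is its gradient flow up to diffeomorphisms. The ground-state measure depends on the Fuchsian group only, and not on $\omega$.*

Parts (b) and (c) are the main result. Part (a) is the period-conjecture for these models. We need it in every genus, so we include a short derivation. Part (b) is the double-pole counterpart of the conjecture of [13], for all groups and genera and with the constant determined. We do not treat simple poles.

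Several tools are borrowed. The twisted Poincaré series, the operator $\mathcal D$ and the determinant (2.6) come from Bernard's work on WZW models [14, 15]. The quantisation of the Hitchin system at the critical level is due to Beilinson and Drinfeld [16]. Its spectral theory is the subject of the analytic Langlands programme [17, 18, 19]. In that setting, a link between positive eigenfunctions and uniformisation is known for $PGL_2$ on the punctured complex sphere [18].

Section 2 defines the models. Section 3 proves part (a), and section 4 proves parts (b) and (c). Section 5 contains examples and section 6 some perspectives. Three technical computations are given in appendices A to C.

## 2 Integrable σ-models with compact target space

We equip $\mathfrak g=\mathrm{Lie}\,K$ with a positive invariant form $\langle\cdot,\cdot\rangle$, extended bilinearly to $\mathfrak g^{\mathbb C}$, and with an orthonormal basis $T_a$. Repeated Lie algebra indices are summed. As in [1], the number $c$ is defined by $\mathrm{ad}_{T_a}\mathrm{ad}_{T_a}=-2c$.

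### 2.1 Geometry of the spectral parameter and twist 1-form

**The Riemann surface.** Take $2g$ disjoint closed discs $\mathbb D_{\pm1},\dots,\mathbb D_{\pm g}$ centred on the real axis. Take also elements $\gamma_i\in PSL(2,\mathbb R)$ mapping the exterior of $\mathbb D_{-i}$ onto the interior of $\mathbb D_i$. They generate a free group $\Gamma$, with domain of discontinuity $\Omega\ni\infty$. The curve $C=\Omega/\Gamma$ has genus $g$ and is the double of the bordered surface $\{\mathrm{Im}\,z>0\}/\Gamma$. Every compact bordered Riemann surface arises in this way [21].

The series $\sum_\gamma|\gamma'|$ converges for such groups [22]. By bounded distortion, the sums of $\sup|\gamma'|$ over reduced words of length $N$ tend to zero, the suprema being taken on the discs. These sums are submultiplicative, so they decay exponentially. This decay follows from an inequality for a single $N$, and therefore survives small complex deformations of the generators. All series below thus converge locally uniformly, together with their derivatives.

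**Positive data.** Let $\omega=\varphi(z)dz$ be a real $\Gamma$-invariant meromorphic 1-form. We require that:

- it has $n\ge1$ poles on $C$, all real and double, one of which we place at $\infty$;
- its zeroes are all real and simple;
- $Z^\pm$ is the set of zeroes at which $\mp\varphi'>0$.

The two types of zeroes alternate along each real circle of $C$, so each set has $M=g+n-1$ elements. We choose representatives $z_r\in\Omega$ and write $r\in\pm$ or $\sigma_r=\pm1$ when $z_r\in Z^\pm$. We also set
$$
\alpha_r=-2\sigma_r/\varphi'(z_r)>0 .
$$
Examples in every genus are given in subsection 5.2.

### 2.2 The Cauchy kernel

**Target space.** Let $p_i=\gamma_i\infty$ for $i\le g$, and let $p_{g+1},\dots,p_M$ represent the remaining $n-1$ poles. The target space is $\mathcal T=K^M$, with points $(h_1,\dots,h_M)$. The first $g$ entries define a representation $\rho:\Gamma\to K$ by $\rho(\gamma_i)=h_i$, and hence a bundle on $C$. The other entries are framings at the poles.

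Writing $\rho_\gamma=\mathrm{Ad}_{\rho(\gamma)}$, we introduce the kernel
$$
A(z,w)=\sum_{\gamma\in\Gamma}\frac{\gamma'(w)}{z-\gamma w}\,\rho_\gamma=\frac1{z-w}+\widetilde A(z,w). \tag{2.1}
$$
We denote by $P(w)$, $P_1(w)$ and $P_2(w)$ the values of $\widetilde A$, $\partial_z\widetilde A$ and $\partial_w\widetilde A$ at $z=w$. Relabelling the sum gives
$$
A(\gamma z,w)=\rho_\gamma A(z,w)+A(\gamma\infty,w),\qquad A(z,\gamma w)\gamma'(w)=A(z,w)\rho_\gamma^{-1},\qquad \partial_zA(z,w)=\big(\partial_wA(w,z)\big)^T. \tag{2.2}
$$

**Liouville property.** Suppose that $F:\Omega\to\mathfrak g^{\mathbb C}$ is holomorphic and that $F(\gamma z)-\rho_\gamma F(z)$ is independent of $z$ for each $\gamma$. Then $F$ is constant.

Indeed, Cauchy's formula expresses $F(z)-F(\infty)$ as a sum of integrals over the images of the circles $\partial\mathbb D_{\pm i}$ by words of length $N$. The $z$-independent terms integrate to zero. What remains is $O(\sum_{|\gamma|=N}\sup|\gamma'|)$, which tends to zero.

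**Vector fields.** Let $R_j^Y$ be the vector field acting by $h_j\mapsto-Yh_j$, and set
$$
V_X(w)=\sum_{j=1}^M R_j^{A(p_j,w)X},\qquad V_a=V_{T_a}. \tag{2.3}
$$
By (2.2), we have $V_X(w)\rho_\gamma=-\mathrm{ad}_{A(\gamma\infty,w)X}\,\rho_\gamma$ for all $\gamma$. The basic identity of this paper is the dynamical Yang-Baxter equation
$$
\begin{aligned}
&V_X(w)A(z,w')Y-V_Y(w')A(z,w)X+[A(z,w)X,A(z,w')Y]\\
&\qquad=A(z,w)[X,A(w,w')Y]+A(z,w')[A(w',w)X,Y].
\end{aligned}\tag{2.4}
$$
To prove it, note that under $z\mapsto\gamma z$ each side is multiplied by $\rho_\gamma$ up to a $z$-independent term. Both sides vanish at $\infty$ and have the same simple poles. The Liouville property then gives (2.4).

**A reference measure.** Let
$$
\beta_X(w)=-\mathrm{Tr}\big(\mathrm{ad}_XP(w)\big)=\langle P(w)T_a,[X,T_a]\rangle,\qquad\beta_a=\beta_{T_a}. \tag{2.5}
$$
Let $q_\gamma\in(0,1)$ be the multiplier of $\gamma$. We define a smooth positive measure on $\mathcal T$ by
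$$
\nu=\mathcal Z\cdot\mathrm{Haar},\qquad \mathcal Z=\prod_{[\gamma]}\prod_{k\ge1}\det(1-q_\gamma^k\rho_\gamma), \tag{2.6}
$$
where $[\gamma]$ runs over the primitive conjugacy classes of $\Gamma$. We show in appendix A that
$$
\mathrm{div}_\nu V_X(w)=\beta_X(w). \tag{2.7}
$$

### 2.3 The σ-model and its Lax connection

**Sections.** A *section* is a meromorphic function $F$ on $\Omega$ that satisfies $F(\gamma z)=\rho_\gamma F(z)$, vanishes at the poles of $\omega$ and is regular away from its zeroes. Let $[\,\cdot\,]_\pm$ denote the sum of the residues on $Z^\pm$. For two sections, the residue theorem on $C$ gives
$$
[\langle F,F'\rangle\omega]_+=-[\langle F,F'\rangle\omega]_- . \tag{2.8}
$$
In particular, both sides vanish if the 1-form is regular on one of the two sets.

**Lax connection.** The fields $V_a(z_r)$ with $r\in+$ form a global frame of $\mathcal T$. Indeed, suppose that $\sum_{r\in+}V_{U_r}(z_r)=0$ at some point, with $U_r\in\mathfrak g$. Then $F=\sum_rA(\cdot,z_r)U_r$ is a section, and (2.8) gives $\sum_r|U_r|^2/\alpha_r=0$. The same argument applies to $Z^-$.

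Every tangent vector $v$ thus has two expansions $v=\sum_{r\in\pm}V_{U_r(v)}(z_r)$. We define the 1-forms on $\mathcal T$
$$
\mathcal L_\pm(z)=\sum_{r\in\pm}A(z,z_r)\,U_r,\qquad \mathcal J=\mathcal L_+-\mathcal L_-,
$$
and the curvatures $\mathcal F_\pm=d\mathcal L_\pm+\frac12[\mathcal L_\pm,\mathcal L_\pm]$.

Under $z\mapsto\gamma z$, both $\mathcal L_\pm$ undergo the gauge transformation $\rho(\gamma)$. They vanish at $\infty$ and equal $-dh_j\,h_j^{-1}$ at $p_j$. Hence the components of $\mathcal J$ and $\mathcal F_\pm$ are sections, and $\mathcal F_\pm$ is regular on $Z^\mp$.

**Metric and torsion.** We set
$$
\begin{aligned}
G(v_1,v_2)&=-\tfrac12[\langle\mathcal J(v_1),\mathcal J(v_2)\rangle\omega]_+=\sum_{r\in\pm}\alpha_r^{-1}\langle U_r(v_1),U_r(v_2)\rangle,\\
H(v_1,v_2,v_3)&=\tfrac12[\langle[\mathcal J(v_1),\mathcal J(v_2)],\mathcal J(v_3)\rangle\omega]_+ .
\end{aligned}\tag{2.9}
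$$
The two expressions for $G$ agree by (2.8). This is the metric of [3, 4], normalised as in [1], and it is positive definite.

Consider the transgression form
$$
\mathrm{CS}=\langle\mathcal J,\mathcal F_++\mathcal F_-\rangle-\tfrac16\langle\mathcal J,[\mathcal J,\mathcal J]\rangle .
$$
The terms containing $\mathcal F_\pm$ do not contribute to $[\mathrm{CS}\,\omega]_+$, by (2.8). Therefore
$$
H=-\tfrac12[\mathrm{CS}\,\omega]_+ . \tag{2.10}
$$
Since $d\,\mathrm{CS}=\langle\mathcal F_+,\mathcal F_+\rangle-\langle\mathcal F_-,\mathcal F_-\rangle$, a second use of (2.8) gives $dH=0$.

**Equations of motion.** Define two metric connections by
$$
U_r(\nabla^\pm_{v_1}v_2)=v_1\big(U_r(v_2)\big)+[\mathcal L_\mp(z_r)(v_1),U_r(v_2)],\qquad r\in\pm . \tag{2.11}
$$
The $r$-th component of the torsion of $\nabla^+$ is the residue at $z_r$ of
$$
d\mathcal J+[\mathcal L_-,\mathcal J]=\mathcal F_+-\mathcal F_--\tfrac12[\mathcal J,\mathcal J].
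$$
When we pair this with $\mathcal J$ as in (2.9), the curvatures drop out and we obtain $H$. Exchanging $+$ and $-$ shows that $\nabla^-$ has torsion $-H$.

The equations of motion of the σ-model $(\mathcal T,G,H)$ are $\nabla^\pm_{\partial_\mp\phi}\partial_\pm\phi=0$. By (2.11), they state that the curvature of the worldsheet connection $\mathcal L_\pm(z)(\partial_\pm\phi)$ has no poles. By the Liouville property, this curvature then vanishes. This is the Lax formulation of the model.

## 3 1-loop RG-flow of the geometric data

Consider a family of positive data obeying (1.1), with one pole kept at $\infty$. We denote by $\delta$ the $t$-derivative at fixed $z$ and fixed $h_j$.

### 3.1 The ∂Ψ-formula in arbitrary genus

The absolute periods are constant, so $\Psi=\delta u$ is single-valued on $\Omega$, and $\delta\omega=\partial\Psi$. Since $\omega$ vanishes at $z_r$, we have $\frac{d}{dt}u(z_r)=\Psi(z_r)$. After a shift of $\Psi$ by a constant, the relative part of (1.1) reads $\Psi(z_r)=-\sigma_r\hbar c$.

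Let $f=-\Psi/\varphi$. It is regular at the finite poles $p$ of $\omega$, where $f(p)=\delta p$, and it is $O(z)$ at $\infty$. Differentiating $u(\gamma z)=u(z)+\text{const}$ gives
$$
f(\gamma z)=\gamma'(z)f(z)+\delta\gamma(z). \tag{3.1}
$$
The last term is a polynomial of degree at most 2 in $\gamma z$. It therefore drops out of the contour integrals used for the Liouville property. The same argument then shows that $f$ is the sum of its polar parts:
$$
\Psi=-\varphi f,\qquad f(z)=\hbar c\sum_r\frac{\sigma_r}{\varphi'(z_r)}\sum_{\gamma\in\Gamma}\frac{\gamma'(z_r)^2}{z-\gamma z_r}+b_0+b_1z . \tag{3.2}
$$
The constants $b_0,b_1$ encode affine changes of $z$.

### 3.2 Variation of the metric and torsion

Let $f_-=-(\Psi+\hbar c)/\varphi$. This function also satisfies (3.1). It is regular on $Z^+$ and has residue $-2\hbar c/\varphi'(z_s)$ at $z_s\in Z^-$.

Let $\hat\delta$ be $\delta$ plus the Lie derivative along $f_-\partial_z$, so that $\hat\delta\omega=0$. The Lie derivative of a 1-form on $C$ is exact, so $\delta[\,\cdot\,]_+=[\hat\delta\,\cdot\,]_+$. By (3.1) and $f_-(p)=\delta p$, the components of $\hat\delta\mathcal L_\pm$ are sections.

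The form $\hat\delta\mathcal L_-$ is regular on $Z^+$. The form $\hat\delta\mathcal L_+$ has a simple pole at each $z_s\in Z^-$, with residue $-2\hbar c\,\partial_z\mathcal L_+(z_s)/\varphi'(z_s)$. From (2.8) and (2.2), we get
$$
[\langle\hat\delta\mathcal L_+(v_1),\mathcal J(v_2)\rangle\omega]_+=-2\hbar c\,\mathcal B(v_1,v_2),\qquad
\mathcal B(v_1,v_2)=\sum_{r\in+,\ s\in-}\langle U_r(v_1),\partial_zA(z_r,z_s)U_s(v_2)\rangle .
$$
This determines $\delta G$. For the torsion, we use (2.10) and
$$
\hat\delta\,\mathrm{CS}=2\langle\hat\delta\mathcal L_+,\mathcal F_+\rangle-2\langle\hat\delta\mathcal L_-,\mathcal F_-\rangle+d\langle\hat\delta\mathcal L_++\hat\delta\mathcal L_-,\mathcal J\rangle .
$$
The first two terms do not contribute, by (2.8). We obtain
$$
\delta G=\hbar c\,(\mathcal B+\mathcal B^T),\qquad \delta H=\hbar c\,d(\mathcal B-\mathcal B^T). \tag{3.3}
$$
In genus 0 and 1, tensors of the form $\mathcal B$ appear as the universal divergences of [6].

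### 3.3 The Ricci tensor

Write $\nu=e^{-2\Phi_0}\mathrm{vol}_G$ and let $\mathrm{Ric}^+$ be the Ricci tensor of $\nabla^+$. Inserting $[e,v]=\nabla^-_ev-\nabla^+_ve$ into the definition of the curvature gives the standard formula (see [20])
$$
(\mathrm{Ric}^++2\nabla^+d\Phi_0)(v,y)=\mathrm{div}_\nu(\nabla^+_vy)-v(\mathrm{div}_\nu y)-\mathrm{tr}\big(e\mapsto\nabla^+_{\nabla^-_ev}\,y\big). \tag{3.4}
$$
We apply it to $v=V_X(z_s)$ and $y=V_Y(z_r)$, with $s\in-$, $r\in+$ and $X,Y$ constant. Let $A=A(z_r,z_s)$, $\bar A=A(z_s,z_r)$ and $A'=\partial_zA(z_r,z_s)$. The objects $P$, $\beta$ and $V_a$ are evaluated at $z_r$.

By (2.7) and (2.11), the first and third terms of (3.4), with their signs, are
$$
\beta_{[AX,Y]}+\langle V_a(A)X,[Y,T_a]\rangle\qquad\text{and}\qquad\langle A[X,\bar AT_a],[Y,T_a]\rangle .
$$
The second term is $-\langle v(P)T_a,[Y,T_a]\rangle$. To compute it, take $w=z_s$ and $w'=z_r$ in (2.4) and extract the constant term at $z=z_r$:
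$$
v(P)T_a=V_a(A)X-[AX,PT_a]-[A'X,T_a]+A[X,\bar AT_a]+P[AX,T_a].
$$
In the sum of the three terms, the contributions of $V_a(A)$ and of $\bar A$ cancel. The terms containing $P$ give
$$
\beta_{[AX,Y]}-\mathrm{Tr}\big(\mathrm{ad}_Y[\mathrm{ad}_{AX},P]\big)=0 .
$$
Only $\langle[A'X,T_a],[Y,T_a]\rangle=2c\langle A'X,Y\rangle$ remains. Therefore
$$
\mathrm{Ric}^++2\nabla^+d\Phi_0=2c\,\mathcal B^T .
$$
Recall that $\mathrm{Ric}^+=\mathrm{Ric}-\frac14H^2-\frac12d^*H$. Comparing with (3.3), we find
$$
\delta G=\hbar\big(\mathrm{Ric}-\tfrac14H^2+2\nabla^2\Phi_0\big),\qquad\delta H=\hbar\,d\big(\tfrac12d^*H+\iota_{\nabla\Phi_0}H\big).
$$
This is the generalised Ricci flow, up to the diffeomorphism generated by $\hbar\nabla\Phi_0$. Part (a) is proven.

## 4 The c-function

### 4.1 The Perelman operator as a Hitchin Hamiltonian

We introduce the second-order operators
$$
\mathcal D(w)=V_a(w)V_a(w)+\beta_a(w)V_a(w)-c\,\mathrm{Tr}P_1(w). \tag{4.1}
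$$
They are the critical-level Knizhnik-Zamolodchikov-Bernard operators in the Schottky parametrisation [14, 15], and they generate the quadratic quantum Hitchin Hamiltonians. By (2.7), they are symmetric with respect to $\nu$ for real $w$.

In appendix B, we compute the Perelman operator in the frame $V_a(z_r)$ and find
$$
e^{\Phi_0}\,\mathcal S\,e^{-\Phi_0}=-4\sum_{r\in+}\alpha_r\,\mathcal D(z_r)+\lambda, \tag{4.2}
$$
where $\lambda$ is the last expression in (1.3).

To obtain the other expression, note that
$$
\{z,u\}\,du=-\Big(\frac{\varphi''}{\varphi^2}-\frac32\frac{\varphi'^2}{\varphi^3}\Big)dz=-\frac{\varphi''}{4\varphi^2}\,dz+\text{an exact form}.
$$
Its residue at a simple zero of $\varphi$ is thus $(\varphi''^2-\varphi'\varphi''')/(4\varphi'^3)$. This proves part (b).

### 4.2 The ground state

The potential $\mathrm{Tr}P_1$ is a non-trivial function of $\rho$ when $g\geq1$, so (4.2) does not yet give the lowest eigenvalue. We now prove the following statement:

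> There is a smooth function $W>0$ on $K^g$, depending only on $\Gamma$, such that $\mathcal D(w)W=0$ for all $w$.

For $g=0$, we take $W=1$. Otherwise, we degenerate $C$ to a nodal sphere, solve the equation formally there, and continue the solution analytically. The coefficients of $\mathcal D(w)$ depend on $\rho$ only, so these operators act on functions on $K^g$.

**A deformation of the curve.** With $p_{\pm i}=\gamma_i^{\pm1}\infty$, the generators read
$$
\gamma_iz=p_i+\frac{q_i}{z-p_{-i}} .
$$
Let $\Gamma_\epsilon$ be the group obtained by replacing $q_i$ with $\epsilon q_i$. For $0<\epsilon\le1$, its $i$-th generator maps the exterior of $\mathbb D_{-i}$ onto the interior of $p_i+\epsilon(\mathbb D_i-p_i)\subset\mathbb D_i$. Thus $\Gamma_\epsilon$ is again a group of the type considered in subsection 2.1.

Fix a compact real interval $I$ to the right of all the discs. By subsection 2.1 and formula (A.1), the coefficients of $\mathcal D_\epsilon(w)$, $w\in I$, are holomorphic in $\epsilon$ in a complex neighbourhood of $[0,1]$. So is $\mathcal Z_\epsilon$. At $\epsilon=0$, we have $\widetilde A=0$ and $\mathcal Z=1$.

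**A formal solution.** In appendix C, we construct a formal series $\widehat W=1+O(\epsilon)$, with smooth coefficients on $K^g$, such that
$$
\mathcal D_\epsilon(w)\widehat W=0 . \tag{4.3}
$$
We do not assume that this series converges.

**Analytic continuation.** Consider the operator
$$
\mathcal K_\epsilon=-\int_I\mathcal D_\epsilon(w)\,dw
$$
on $K^g$. It is elliptic for every $\epsilon\in[0,1]$. Indeed, suppose that its symbol vanishes on the covector with components $\eta_i\in\mathfrak g$ along the fields $R_i$. Then $\sum_i\langle\eta_i,A(p_i,w)X\rangle$ vanishes for $w\in I$, and hence for all $w$. Integrating around the circles and using (A.2) gives $\eta_i=0$.

After conjugation by $\mathcal Z_\epsilon^{1/2}$, we have an analytic family of self-adjoint elliptic operators with a common domain, on a compact connected manifold. The lowest eigenvalue $E(\epsilon)$ is simple and has a positive eigenfunction $W_\epsilon$, which we normalise to have Haar integral 1. By analytic perturbation theory [23, ch. VII] and elliptic regularity, $E(\epsilon)$ and $W_\epsilon$ are real-analytic on $[0,1]$, the latter with values in every Sobolev space.

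At $\epsilon=0$, the constant function is a positive zero-mode, so $E(0)=0$ and $W_0=1$. At order $\epsilon^N$, the eigenvalue equation expresses $\mathcal K_0W^{(N)}-E^{(N)}$ in terms of lower orders. Its Haar integral fixes $E^{(N)}$, and the normalisation then fixes $W^{(N)}$.

The series $\widehat W$, divided by its Haar integral, solves this recursion with $E=0$. It is therefore the Taylor series of $W_\epsilon$. By (4.3), the analytic function $\epsilon\mapsto\mathcal D_\epsilon(w)W_\epsilon$ has vanishing Taylor series at $0$, so it vanishes on $[0,1]$. Setting $W=W_1$, we obtain $\mathcal D(w)W=0$ for $w\in I$, and then for all $w$ by meromorphy.

### 4.3 The c-theorem

By (4.2), the function $e^{-\Phi}=e^{-\Phi_0}W$ is a positive eigenfunction of $\mathcal S$ with eigenvalue $\lambda$. It is therefore the ground state. The corresponding measure is
$$
e^{-2\Phi}\mathrm{vol}_G=W^2\mathcal Z\cdot\mathrm{Haar},
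$$
which does not involve $\omega$. We rescale $W$ so that it has total mass 1.

On a compact manifold, the generalised Ricci flow is, up to diffeomorphisms, the gradient flow of the lowest eigenvalue of $\mathcal S$ for the $L^2$-metric weighted by this measure [9, 10]. Together with part (a), this gives
$$
\mathcal C=\dim\mathfrak g\,\Big(M-\frac{\hbar c}{2\pi}\sum_{r\in+}\operatorname{res}_{z_r}\{z,u\}\,du\Big),\qquad
\frac{d\mathcal C}{dt}=\frac{3\hbar^2}{8\pi}\int_{\mathcal T}\big|\mathrm{Ric}^++2\nabla^+d\Phi\big|^2e^{-2\Phi}\mathrm{vol}_G\ \ge0 .
$$
This completes the proof of the theorem.

## 5 Examples

### 5.1 The Principal Chiral Model with Wess-Zumino term

Take $g=0$ and $\varphi=-(z-a)(z-b)/z^2$, with $a>b$ and $ab\neq0$. In terms of $j=-dh\,h^{-1}$, the definitions (2.9) give
$$
G=\tfrac{a-b}2\langle j,j\rangle,\qquad H(v_1,v_2,v_3)=-\tfrac{a+b}2\langle[j(v_1),j(v_2)],j(v_3)\rangle .
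$$
A direct computation yields
$$
R-\tfrac1{12}|H|^2=\frac{c\dim\mathfrak g}{a-b}\Big(1-\frac{(a+b)^2}{3(a-b)^2}\Big)=\frac{2c\dim\mathfrak g}3\,\frac{a^2-4ab+b^2}{(a-b)^3},
$$
in agreement with (1.3). As $b\to0$, we recover the 1-loop WZW central charge $\dim\mathfrak g\,(1-c/k)$, with $k=4\pi a/\hbar$.

### 5.2 Slit domains in arbitrary genus

Remove $g$ horizontal segments from the upper half $u$-plane, at heights $0=y_0<y_1<\dots<y_g$. On the double of this domain, $\omega=du$ has one double pole and a simple zero at each tip. The right tips form $Z^+$ and the left tips form $Z^-$. This is positive data of genus $g$, with target $K^g$.

By (1.1), we may keep the right tips fixed, and the left tips then move to $-\infty$ as $t\to-\infty$. The domain converges in the sense of Carathéodory to a half-plane with $g$ half-lines removed, which is simply connected.

By Hejhal's theorem [24], the normalised covering maps converge to its Riemann map. Their local inverses are real on the boundary and have positive imaginary part inside. By Schwarz reflection, they therefore also converge near the right tips, and so does (1.3).

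In the limit, $\varphi$ is the rational function given by the Schwarz-Christoffel formula. It has $g$ zeroes at the tips, and $g$ simple poles with residues $\pi^{-1}(y_j-y_{j-1})$. At a simple pole of residue $\kappa$, the form $\{z,u\}du$ has residue $-1/(2\kappa)$, and it has none at $\infty$. The residue theorem gives
$$
\lim_{t\to-\infty}\mathcal C=\sum_{j=1}^g\dim\mathfrak g\,\Big(1-\frac c{k_j}\Big),\qquad k_j=\frac{4(y_j-y_{j-1})}\hbar .
$$
The c-function thus decreases to the 1-loop central charge of $g$ WZW models, whose levels are set by the gaps between the slits.

### 5.3 The elliptic deformed Principal Chiral Model

The example of [1, 25] has the non-compact target $SL(N,\mathbb R)$ and $\varphi=\varrho\,(\wp(z)-\wp(\hat z))$, where $z$ is now the flat coordinate on the torus. Part (c) does not apply, but the local identity (4.2) does.

The kernel $A(z,w)$ is replaced by the operator with eigenvalues $r^\alpha(z-w)$ in the Belavin basis, in the notation of [1]. It is field-independent, and (2.4) is the classical Yang-Baxter equation. The operator $P$ is diagonal in this basis, so $\beta=0$. Thus (2.7) holds for the Haar measure, and $\Phi_0$ is constant. The residue identities (2.8) and (B.3) hold on the torus. These are the only inputs of appendix B, which does not use positivity.

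Comparing poles, periods and parity gives
$$
\sum_\alpha r^\alpha(z)=N\zeta(z/N)-\zeta(z)=\frac{N^2-1}{z}+O(z^3),
$$
so $\mathrm{Tr}P_1=0$. Applying (4.2) to the constant function, we find
$$
R-\tfrac1{12}|H|^2=\frac{N(N^2-1)}{3\varrho}\,\frac{\wp''^2-12\,\wp\,\wp'^2}{\wp'^3}(\hat z). \tag{5.1}
$$
For $N=2$, this can be checked independently. The torsion vanishes and the metric has eigenvalues $D_i=-\varrho\wp'/(2(\wp-e_i))$, where $e_i$ are the values of $\wp$ at the half-periods. The standard formula
$$
R=\frac{2\sum_{i<j}D_iD_j-\sum_iD_i^2}{D_1D_2D_3}
$$
then reproduces (5.1).

## 6 Conclusion and perspectives

**Summary.** For positive data of any genus, the twist 1-form determines the 1-loop central charge as well as the running of the metric and B-field. The flow is linear in the abelian integral $u$. The c-function is the Schwarzian residue that compares $u$ with the Fuchsian coordinate $z$.

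**Other pole structures.** With simple poles, as in [13], the residue argument (B.3) should acquire contributions from the poles. It is natural to expect a uniformisation with cusps or cone points in that case, but we have not proven this.

**Higher loops.** All our statements are at 1-loop. It would be interesting to compare (1.3) with the all-order planar flow proposed in [7].

## A The reference measure

We prove (2.7). Let $\eta_X(w)=\beta_X(w)-\mathrm{div}_{\rm Haar}V_X(w)$. We must show that $\eta_X(w)=V_X(w)\log\mathcal Z$.

**Equivariance.** By (2.2), we have $V_X(\gamma w)\gamma'(w)=V_{\rho_\gamma^{-1}X}(w)$ and
$$
P(\gamma w)\gamma'(w)=\big(\rho_\gamma P(w)+A(\gamma\infty,w)\big)\rho_\gamma^{-1}+\text{scalar}.
$$
Both terms in $\eta$ thus acquire the same inhomogeneous part $-\mathrm{Tr}(\mathrm{ad}_XA(\gamma\infty,w)\rho_\gamma^{-1})$. Hence $\eta_X=\langle\eta,X\rangle$, where $\eta(w)dw$ is an equivariant 1-form with at most simple poles on $\Gamma\infty$.

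Integrate $\langle\eta(z),A(z,w)X\rangle dz$ along the boundary of the fundamental domain, and combine the paired circles using (2.2). This gives
$$
\eta_X(w)=\sum_{i=1}^g\langle\eta_i,A(p_i,w)X\rangle,\qquad\eta_i=-\frac1{2\pi i}\oint_{\partial\mathbb D_i}\eta(w)\,dw .
$$
By (2.3), it remains to show that $\langle\eta_i,Y\rangle=R_i^Y\log\mathcal Z$.

**Periods.** For $j\le g$, we have
$$
A(p_j,w)=\sum_\gamma\rho_\gamma\Big(\frac1{\gamma^{-1}\gamma_j\infty-w}-\frac1{\gamma^{-1}\infty-w}\Big). \tag{A.1}
$$
The two poles of each term lie in the same disc, unless $\gamma=1$ or $\gamma=\gamma_j$. Therefore
$$
-\frac1{2\pi i}\oint_{\partial\mathbb D_i}A(p_j,w)\,dw=\delta_{ij},\qquad 1\le i,j\le g. \tag{A.2}
$$
This is independent of $\rho$, so $\mathrm{div}_{\rm Haar}V_X(w)$ does not contribute to $\eta_i$.

Let $\gamma^+$ and $\gamma^-$ be the attracting and repelling fixed points of $\gamma$. The function $\gamma'(w)/(w-\gamma w)$ has residues $q_\gamma/(1-q_\gamma)$, $-1/(1-q_\gamma)$ and $1$ at $\gamma^+$, $\gamma^-$ and $\gamma^{-1}\infty$ respectively. The last two points lie in the same disc, so
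$$
\langle\eta_i,Y\rangle=\sum_{\gamma\ne1}\frac{q_\gamma}{1-q_\gamma}\,\mathrm{Tr}(\mathrm{ad}_Y\rho_\gamma)\,\big(1_{\gamma^+\in\mathbb D_i}-1_{\gamma^-\in\mathbb D_i}\big).
$$
Only cyclically reduced words contribute. They count with a plus sign if they begin with $\gamma_i$, and with a minus sign if they end with $\gamma_i^{-1}$.

On the other hand,
$$
\log\mathcal Z=-\sum_{[\gamma]\neq1}\frac1{m_\gamma}\frac{q_\gamma}{1-q_\gamma}\mathrm{Tr}\rho_\gamma ,
$$
where the sum is over all non-trivial conjugacy classes, and $\gamma$ is the $m_\gamma$-th power of a primitive element. Applying $R_i^Y$ produces one term for each occurrence of $\gamma_i^{\pm1}$ in the cyclic word, and each distinct rotation of the word appears $m_\gamma$ times. We obtain the same sum, which proves (2.7).

## B Computation of the Perelman operator

**A frame formula.** Let $e_I$ be an orthonormal frame, with $t_{IJL}=G([e_I,e_J],e_L)$ and $d_I=\mathrm{div}\,e_I$. The scalar curvature is
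$$
R=-2e_I(d_I)-d_Id_I-\tfrac14t_{IJL}t_{IJL}-\tfrac12t_{IJL}t_{ILJ}.
$$
Let $\varpi_{IJL}=G(\nabla^+_{e_I}e_J,e_L)$, let $\Sigma$ be its cyclic sum and let $\Xi=\Sigma-H$. The torsion equation gives $t_{IJL}=\Xi_{IJL}-\varpi_{LIJ}$. Hence
$$
t_{IJL}t_{IJL}=|\Xi|^2-\tfrac23\Xi\cdot\Sigma+|\varpi|^2,\qquad t_{IJL}t_{ILJ}=-|\Xi|^2+\tfrac23\Xi\cdot\Sigma-\tfrac16|\Sigma|^2+\tfrac12|\varpi|^2 .
$$
We let $\mathcal S$ act on half-densities, on which the Lie derivative is $L_{e_I}=e_I+\frac12d_I$. The terms containing $\Sigma$ cancel against those of $|H|^2=|\Sigma-\Xi|^2$, leaving
$$
\mathcal S=-4L_{e_I}L_{e_I}+\tfrac16|\Xi|^2-\tfrac12|\varpi|^2 . \tag{B.1}
$$

**The potential.** We take the frame $\sqrt{\alpha_r}\,V_a(z_r)$ with $r\in+$. Write $A_{rs}=A(z_r,z_s)$ for $r\ne s$, $A_{rr}=P(z_r)$ and $|A|^2=\mathrm{Tr}A^TA$. Near $z_r$, we expand
$$
\varphi=\varphi'(z_r)\,x\,(1+\kappa x+\mu x^2+\cdots),\qquad x=z-z_r .
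$$
The tensor $\varpi$ is given by (2.11). Using the frame attached to $Z^-$ in its first slot, we get
$$
|\varpi|^2=2c\sum_{r\in+,\ s\in-}\alpha_s|A_{rs}|^2 .
$$

Now expand $\mathcal J=\mathcal L_+-\mathcal L_-$ in the definition of $H$. The terms linear in $\mathcal L_-$ give $\Sigma$, and those of higher degree have no residue. Thus $\Xi=-\frac12[\langle[\mathcal L_+(v_1),\mathcal L_+(v_2)],\mathcal L_+(v_3)\rangle\omega]_+$, that is
$$
\Xi=\sum_{r\in+}\frac1{\alpha_r}\Big(\sum_{\rm cyc}\sum_{s\in+}\langle[U_r(v_1),U_r(v_2)],A_{rs}U_s(v_3)\rangle+\kappa\,\langle[U_r(v_1),U_r(v_2)],U_r(v_3)\rangle\Big).
$$
Introduce $(ij|ab)=\langle[T_i,T_j],[T_a,T_b]\rangle$ and $Q=P_{ia}P_{jb}\,(bi|ja)$, where $P_{ia}=\langle T_i,PT_a\rangle$. Squaring $\Xi$ gives
$$
\tfrac16|\Xi|^2-\tfrac12|\varpi|^2=\sum_{r\in+}\Big(c\sum_{s\ne r}\sigma_s\alpha_s|A_{rs}|^2+\alpha_r\big(c|P|^2+Q+2c\kappa\,\mathrm{Tr}P+\tfrac c3\kappa^2\dim\mathfrak g\big)\Big). \tag{B.2}
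$$
Here $s$ runs over both types of zeroes, and $P$, $Q$, $\kappa$ are evaluated at $z_r$.

The 1-form $|A(z_r,w)|^2dw/\varphi(w)$ descends to $C$ and has poles only at the zeroes of $\omega$. Near $w=z_r+x$, we have $A(z_r,w)=-1/x+P+xP_2+\cdots$. The residue theorem gives
$$
\sum_{s\ne r}\sigma_s\alpha_s|A_{rs}|^2=-\alpha_r\big(|P|^2-2\mathrm{Tr}P_2+2\kappa\,\mathrm{Tr}P+(\kappa^2-\mu)\dim\mathfrak g\big). \tag{B.3}
$$
We insert this into (B.2). Since $\kappa=\varphi''/(2\varphi')$ and $\mu=\varphi'''/(6\varphi')$, the field-independent terms add up to
$$
c\dim\mathfrak g\sum_{r\in+}\alpha_r\big(\mu-\tfrac23\kappa^2\big)=\lambda .
$$
We trivialise half-densities by $\nu^{1/2}$ and use (2.7). Formula (B.1) becomes
$$
e^{\Phi_0}\mathcal Se^{-\Phi_0}=\lambda+\sum_{r\in+}\alpha_r\Big(-4\big(V_a+\tfrac12\beta_a\big)^2+Q+2c\,\mathrm{Tr}P_2\Big)(z_r). \tag{B.4}
$$

**The Yang-Baxter equation at coincident points.** In (2.4), let $w'\to w$ and then take the constant term at $z=w$:
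$$
V_X(P)Y-V_Y(P)X=-[PX,PY]-[X,P_1Y]-[P_1X,Y]+P_2[X,Y]+P\big([X,PY]+[PX,Y]\big).
$$
Set $X=T_a$ and $Y=T_b$, pair with $[T_a,T_b]$ and sum. By (2.5), the result is
$$
2V_a(\beta_a)=-P_{ia}P_{jb}\,(ij|ab)-4c\,\mathrm{Tr}P_1+2c\,\mathrm{Tr}P_2+2Q .
$$
The Jacobi identity reads $(ij|ab)=(ia|jb)+(bi|ja)$, and $\beta_a\beta_a=P_{ia}P_{jb}\,(ia|jb)$. Therefore
$$
2V_a(\beta_a)+\beta_a\beta_a=Q+2c\,\mathrm{Tr}P_2-4c\,\mathrm{Tr}P_1 .
$$
The bracket in (B.4) is thus $-4\mathcal D$, which proves (4.2).

## C Sewing at the critical level

**The vertex algebra.** Consider the vacuum module of the affine algebra
$$
[J_{X,k},J_{Y,l}]=J_{[X,Y],k+l}+c\,k\,\delta_{k+l,0}\langle X,Y\rangle .
$$
With our sign for $\langle\cdot,\cdot\rangle$, this is the critical level. The module carries a bilinear form with $(J_{X,k}v,v')=-(v,J_{X,-k}v')$. Let $\mathbb L$ be its quotient by the radical of this form. It is a graded vertex algebra with finite-dimensional graded pieces [26].

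The Sugawara vector $S=J_{T_a,-1}J_{T_a,-1}|0\rangle$ satisfies
$$
J_{X,1}S=(2c-2c)J_{X,-1}|0\rangle=0,\qquad J_{X,k}S=0\quad(k\ge2).
$$
It therefore lies in the radical, and $S=0$ in $\mathbb L$.

We use the standard Ward identity for vacuum correlators on the sphere [26]. Let $F$ be a $\mathfrak g^{\mathbb C}$-valued rational function that vanishes at $\infty$ and has poles only at the insertion points. At each such point $x$, let $F$ act by $\sum_kJ_{F_k,k}$, where $F=\sum_kF_k(z-x)^k$. Then the sum of these actions annihilates the correlator.

**Sewn correlators.** Let $e_m$ and $e^m$ be dual homogeneous bases of $\mathbb L$, and set
$$
\Theta_i=\sum_m(\epsilon q_i)^{\deg e_m}\,h_ie_m\otimes e^m .
$$
By invariance of the form,
$$
(J_{\rho_{\gamma_i}Y,k}\otimes1)\,\Theta_i=-(\epsilon q_i)^k\,(1\otimes J_{Y,-k})\,\Theta_i . \tag{C.1}
$$
For $v\in\mathbb L$, let $\langle\!\langle v\rangle\!\rangle$ be the correlator with $v$ inserted at $w$ and each $\Theta_i$ inserted at $(p_i,p_{-i})$. It is a formal series in $\epsilon$ whose coefficients are smooth functions on $K^g$. We define $\widehat W=\langle\!\langle\,|0\rangle\,\rangle\!\rangle$. This series equals $1+O(\epsilon)$ and is independent of $w$.

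**Ward identity.** Take $F(z)=A(z,w)X$ for the group $\Gamma_\epsilon$. Each of its Taylor coefficients in $\epsilon$ is rational in $z$, vanishes at $\infty$ and has poles only at $w$ and the $p_{\pm i}$. Let $F_k^{\pm i}$ be its Laurent coefficients on small fixed circles around $p_{\pm i}$. The first relation in (2.2) gives
$$
(\epsilon q_i)^kF_k^{i}=\rho_{\gamma_i}F_{-k}^{-i}+\delta_{k,0}\,A(p_i,w)X .
$$
By (C.1), the actions of $F$ at $p_i$ and $p_{-i}$ cancel, except for the term
$$
(J_{A(p_i,w)X,0}\otimes1)\,\Theta_i=-R_i^{A(p_i,w)X}\Theta_i .
$$
All these sums are finite at each order in $\epsilon$. Near $w$, we have $F=X/(z-w)+PX+(z-w)P_1X+\cdots$. The Ward identity therefore reads
$$
V_X(w)\langle\!\langle v\rangle\!\rangle=\langle\!\langle\,(J_{X,-1}+J_{PX,0}+J_{P_1X,1}+\cdots)\,v\,\rangle\!\rangle .
$$
For $v=|0\rangle$, it gives $\langle\!\langle J_{X,-1}|0\rangle\,\rangle\!\rangle=V_X\widehat W$. Next take $X=T_a$ and $v=J_{T_a,-1}|0\rangle$, and sum over $a$. Since $[PT_a,T_a]=-\beta_aT_a$, we obtain
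$$
V_aV_a\widehat W=\langle\!\langle S\rangle\!\rangle-\beta_aV_a\widehat W+c\,\mathrm{Tr}P_1\,\widehat W .
$$
As $S=0$ in $\mathbb L$, this is (4.3).
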